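\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\om}{\omega}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\tom}{\tilde{\boldsymbol{\omega}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Short-time existence for flows of $\SU(2)$-structures\\ via a triangular symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
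\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Fowdar and S\'a Earp on short-time existence and uniqueness for a two-parameter family of flows of $\SU(2)$-structures on closed $4$-manifolds. After DeTurck's trick the principal symbol is block triangular, and its off-diagonal block never has to be computed. One only needs the symbol of the Ricci--DeTurck flow and the change in the torsion under a rotation of the $\SU(2)$-triple. In particular, the original condition $9-4\sqrt5<\lambda+\frac\mu2<9+4\sqrt5$ on the parameters is relaxed to $\lambda+\frac\mu2>0$, which is exactly the range in which the gauge-fixed flow is parabolic.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the initial value problem for flows of $\SU(2)$-structures on a closed $4$-manifold $M$. These belong to the theory of flows of $H$-structures of \cite{LS,FLMS}. Short-time existence for second-order flows which also move the metric was studied by Dwivedi, Gianniotis and Karigiannis \cite{DGK} for $H=\mathrm{G}_2$, by Dwivedi \cite{Dwi} for $H=\mathrm{Spin}(7)$, and by Fowdar and S\'a Earp \cite{FS} for $H=\SU(2)$. More recently, Fadel, Fowdar, Loubeau, Moreno and S\'a Earp \cite{FFLMS} treated the harmonic Ricci flow for every closed subgroup $H\subset\mathrm{SO}(n)$, and the negative gradient flow of the torsion energy for a class of groups containing $\SU(2)$.

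The proofs in \cite{FS,FFLMS} rest on computing the principal symbols of the torsion terms along arbitrary variations of the structure. The mixed terms, which record how the torsion responds to a change of metric, are then either estimated or shown to cancel. Our purpose is to show that they can be ignored, so that the torsion only has to be varied while the metric is held fixed.

\subsection{\texorpdfstring{$\SU(2)$}{SU(2)}-flows}

An $\SU(2)$-structure is a triple of $2$-forms $\bom=(\om_1,\om_2,\om_3)$, which determines a metric $g$, almost complex structures $J_i$ and torsion $1$-forms $a_i$, see \S\ref{sec:background}. For $\lambda,\mu\in\R$, the family of flows introduced in \cite{FS} is
\begin{equation}\label{flow}
\partial_t\bom=\cP(\bom):=\Big(-2\Ric(g)-\mu\,\cL_Vg+\lambda\sum_{i=1}^3\dv(a_i)\,\om_i\Big)\diamond\bom+Q(\bom),
\qquad V:=\sum_{i=1}^3(J_ia_i)^\sharp,
\end{equation}
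where $Q$ is an arbitrary lower-order term, in the sense of \S\ref{sec:notation}. As explained in \cite[\S5.3]{FS}, it contains the following two flows:
\begin{itemize}
\item the \emph{harmonic Ricci flow}, for $(\lambda,\mu)=(1,0)$;
\item the \emph{negative gradient flow} of the Dirichlet energy of the torsion, for $(\lambda,\mu)=(2,1)$ and a suitable $Q$.
\end{itemize}
By \cite[Theorem 5.4]{FS}, the flow \eqref{flow} has a unique short-time solution whenever $9-4\sqrt5<\lambda+\frac\mu2<9+4\sqrt5$.

\subsection{Main results}

We reprove that theorem, taking for granted only the standard existence theorem for strongly parabolic systems.
\begin{itemize}
\item In Theorem \ref{thm:main} we show that \eqref{flow} has a unique short-time solution whenever $\lambda+\frac\mu2>0$. Since $9-4\sqrt5>0$, this contains \cite[Theorem 5.4]{FS}. The gauge-fixed equation for the metric does not see rotations of the triple to highest order, so the symbol is triangular, and its off-diagonal block is absorbed by giving rotations a small weight in the fibre metric. Uniqueness needs a single change of gauge, in place of the two used in \cite{FS}.
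\item In Corollary \ref{cor:general} the same proof gives an explicit criterion for a much larger family of flows, in terms of the eigenvalues of a $3\times3$ matrix.
\item In Appendix \ref{app} we add a direct proof of the classification of second-order invariants \cite[Theorem 4.2]{FS}. It is independent of the proof of Theorem \ref{thm:main}.
\end{itemize}

Several of the ideas are borrowed. The gauge fixing is due to DeTurck \cite{DeT}, and the use of harmonic maps for uniqueness to Hamilton \cite{Ham}. Our gauge vector field is the one chosen in \cite{FS}, which follows \cite{DGK}. Triangular symbols occur for flows of almost Hermitian structures in the work of Streets and Tian \cite{ST} and of Kelleher and Tian \cite{KT}, and reweighting the unknowns of a triangular system is a familiar device in parabolic theory. What we add is the observation that it removes nearly all the computation from the present problem.

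\subsection{Notation and conventions}\label{sec:notation}

Our conventions for tensors are those of \cite{FS}. All data are smooth, $\nabla$ is the Levi-Civita connection of $g$, and $\dv\alpha:=g^{pq}\nabla_p\alpha_q$. On $1$-forms, $J_i\alpha:=\alpha\circ J_i$. The $2$-forms $e^{pq}$, $p<q$, built from an orthonormal coframe are orthonormal, $\pi^2_\pm$ are the projections onto $\Lambda^2_\pm$, and $\Sigma^2$ is the bundle of symmetric $2$-tensors. We write $(i,j,k)\sim(1,2,3)$ for a cyclic permutation. A $2$-tensor $A$ acts on a $2$-tensor $\alpha$, and componentwise on triples, by
\[
(A\diamond\alpha)_{pq}:=\tfrac12g^{rs}\big(A_{rp}\alpha_{sq}+A_{rq}\alpha_{ps}\big).
\]

A \emph{lower-order term} is a smooth differential operator $Q$ of order at most one, whose value $Q(\bom)$ is an infinitesimal deformation of $\bom$, and which commutes with pull-back by diffeomorphisms. The last property is implicit in the pull-back argument of \cite{FS}, and holds for any tensorial expression in the structure and its torsion. Thus $\varphi^*\cP(\bom)=\cP(\varphi^*\bom)$ for every diffeomorphism $\varphi$.

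\section{Background on \texorpdfstring{$\SU(2)$}{SU(2)}-structures}\label{sec:background}

\subsection{Preliminaries}

A triple $\bom$ is an \emph{$\SU(2)$-structure} if, in suitable local coframes,
\[
\om_1=e^{12}+e^{34},\qquad \om_2=e^{13}+e^{42},\qquad \om_3=e^{14}+e^{23}.
\]
Declaring these coframes oriented and orthonormal defines $g$, and $\om_i=g(J_i\cdot,\cdot)$ defines the $J_i$. The $\om_i$ form a frame of $\Lambda^2_+$ with $g(\om_i,\om_j)=2\delta_{ij}$. For $(i,j,k)\sim(1,2,3)$ we have $J_iJ_j=-J_jJ_i=J_k$, whence
\begin{equation}\label{bracket}
\om_i\diamond\om_j=-\om_j\diamond\om_i=\om_k,\qquad \om_i\diamond\om_i=0.
\end{equation}

Such triples are the sections of a bundle with fibre $\mathrm{GL}(4,\R)/\SU(2)$. The operator $\diamond$ is half the infinitesimal action of $\mathrm{GL}(4,\R)$, and the stabiliser algebra $\mathfrak{su}(2)$ is $\Lambda^2_-$. Hence $\Lambda^2_-\diamond\bom=0$, and each infinitesimal deformation can be written uniquely as
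\begin{equation}\label{variation}
\dot\bom=(B+C)\diamond\bom,\qquad B\in\Sigma^2,\quad C=\sum_{i=1}^3 f_i\om_i\in\Lambda^2_+.
\end{equation}
The metric then varies by $\dot g=(B+C)\diamond g=B$. We call the deformations with $B=0$ \emph{rotations}.

The next formula also appears as \cite[Lemma 2.6]{FS}.

\begin{lemma}\label{lem:lie}
Every vector field $X$ satisfies $\cL_X\bom=\nabla_X\bom+\big(\cL_Xg-\pi^2_+dX^\flat\big)\diamond\bom$.
\end{lemma}
\begin{proof}
For a $2$-form $\om$ we have $(\cL_X\om-\nabla_X\om)_{pq}=\nabla_pX^s\,\om_{sq}+\nabla_qX^s\,\om_{ps}$. This equals $(A\diamond\om)_{pq}$ for $A_{rp}=2\nabla_pX_r=(\cL_Xg-dX^\flat)_{rp}$, and the anti-self-dual part of $A$ annihilates $\bom$.
\end{proof}

\subsection{Intrinsic torsion}

Since $\nabla$ induces a metric connection on $\Lambda^2_+$, there are $1$-forms $a_i$ such that
\begin{equation}\label{torsion}
\nabla\om_i=a_k\otimes\om_j-a_j\otimes\om_k,\qquad\text{i.e.}\qquad a_i=\tfrac12g(\nabla\om_j,\om_k),\qquad\text{for }(i,j,k)\sim(1,2,3).
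\end{equation}
These are the \emph{torsion $1$-forms}, and the intrinsic torsion is $\sum_ia_i\otimes\om_i$. They are of first order in $\bom$ and commute with pull-back by diffeomorphisms.

\section{Parabolicity of \texorpdfstring{$\SU(2)$}{SU(2)}-flows}

\subsection{Linearisations and principal symbols}

Given a differential operator $\mathcal F$ of order at most two and a covector $\xi$, the \emph{principal symbol} $\sigma_\xi(\mathcal F)$ is obtained from the second-order part of the linearisation of $\mathcal F$ by substituting $\xi_p\xi_q$ for $\partial_p\partial_q$. The only analytic result that we quote is the following standard one. It is proved in \cite[Theorem 1.1]{Hua}; see also \cite[Chapter 15, \S\S7--8]{Tay} and \cite[\S4.4]{Top}.

\begin{theorem}\label{thm:pde}
Let $\mathcal F_t$ be a smooth family of second-order operators, defined near a section $u_0$ of a vector bundle $E$ over a closed manifold. Suppose that, for some fibre metric on $E$ and some $\delta>0$, the symbol of $\mathcal F_0$ at $u_0$ satisfies
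\[
\langle\sigma_\xi(\mathcal F_0)v,v\rangle\ge\delta|\xi|^2|v|^2\qquad\text{for all }\xi\text{ and }v.
\]
Then $\partial_tu=\mathcal F_t(u)$, $u(0)=u_0$, has a smooth solution for short time, and any two smooth solutions agree near $t=0$.
\end{theorem}

In this situation we call the equation \emph{parabolic} at $u_0$. The theorem applies equally to sections of a fibre bundle, with $E$ the vertical tangent bundle along $u_0$. Indeed, a fibrewise exponential map identifies a neighbourhood of $u_0$ with a neighbourhood of the zero section of $E$, without changing the symbol at $u_0$. For $\SU(2)$-structures, $E=\Sigma^2\oplus\Lambda^2_+$ by \eqref{variation}. Under this identification an operator $\mathcal A(\bom)\diamond\bom$ has the same symbol as $\mathcal A$, because varying $\diamond\,\bom$ does not differentiate the deformation.

The following lemma is our only computation involving the torsion.

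\begin{lemma}\label{lem:rotation}
On a rotation $C=\sum_lf_l\om_l$ we have, for $1\le i,j\le3$,
\[
\sigma_\xi(\dv a_j)\,C=|\xi|^2f_j\qquad\text{and}\qquad
\sigma_\xi\big(\pi^2_+d(J_ia_j)\big)\,C=-\tfrac12|\xi|^2f_j\,\om_i.
\]
\end{lemma}
\begin{proof}
A rotation fixes $g$, $\nabla$ and $\pi^2_+$, and changes the $J_i$ without differentiating the $f_l$. By \eqref{bracket}, $\dot\om_2=f_1\om_3-f_3\om_1$, so \eqref{torsion} gives $\dot a_1=df_1$ modulo terms of order zero in the $f_l$; likewise for $a_2$ and $a_3$. The two symbols are therefore $|\xi|^2f_j$ and $f_j\,\pi^2_+(\xi\wedge J_i\xi)$. Finally,
\[
g(\xi\wedge J_i\xi,\om_l)=\om_l(\xi^\sharp,-J_i\xi^\sharp)=-g(J_l\xi^\sharp,J_i\xi^\sharp)=-\delta_{il}|\xi|^2,
\]
and hence $\pi^2_+(\xi\wedge J_i\xi)=-\frac12|\xi|^2\om_i$.
\end{proof}

\subsection{The Ricci flow and DeTurck's trick}

Fix a background metric $h$ on $M$, with Christoffel symbols $\bar\Gamma$. DeTurck's vector field $U(g)$ and the tension field of a map $\varphi:(M,g)\to(M,h)$ are given by
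\[
U^r=g^{pq}\big(\Gamma^r_{pq}-\bar\Gamma^r_{pq}\big),\qquad
(\Delta_{g,h}\varphi)^r=g^{pq}\big(\partial_p\partial_q\varphi^r-\Gamma^s_{pq}\partial_s\varphi^r+\bar\Gamma^r_{su}(\varphi)\,\partial_p\varphi^s\partial_q\varphi^u\big).
\]
We recall their two classical properties, cf.\ \cite{DeT,Ham}.

\begin{lemma}\label{lem:deturck}
\begin{enumerate}
\item The operator $g\mapsto-2\Ric(g)+\cL_{U}g$ has principal symbol $|\xi|^2\,\Id$.
\item If $\varphi$ is a diffeomorphism, then $\Delta_{g,h}\varphi=-U(\varphi_*g)\circ\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In coordinates, modulo terms of order at most one in $g$,
\begin{align*}
-2\Ric_{rs}&\equiv g^{pq}\big(\partial_p\partial_qg_{rs}+\partial_r\partial_sg_{pq}-\partial_r\partial_pg_{qs}-\partial_s\partial_pg_{qr}\big),\\
(\cL_Ug)_{rs}&\equiv g^{pq}\big(\partial_r\partial_pg_{qs}+\partial_s\partial_pg_{qr}-\partial_r\partial_sg_{pq}\big).
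\end{align*}
The sum is $g^{pq}\partial_p\partial_qg_{rs}$, which proves the first claim. The second is immediate for $\varphi=\Id$. It follows in general because $\varphi$ is an isometry from $g$ to $\varphi_*g$, so that $\Delta_{g,h}\varphi=(\Delta_{\varphi_*g,h}\Id)\circ\varphi$.
\end{proof}

\subsection{Harmonic Ricci-like flows}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\bom_0$ be an $\SU(2)$-structure on a closed $4$-manifold, let $Q$ be any lower-order term, and suppose that
\[
\kappa:=\lambda+\tfrac\mu2>0.
\]
Then \eqref{flow} has a smooth solution with $\bom(0)=\bom_0$ on some interval $[0,\tau)$. Any two smooth solutions with this initial value coincide on their common interval of definition.
\end{theorem}

\begin{proof}
Set $Z(\bom):=U(g)+\mu V(\bom)$, and consider the modified flow
\begin{equation}\label{modified}
\partial_t\bom=\cP(\bom)+\cL_{Z(\bom)}\bom.
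\end{equation}

\emph{Step 1: the modified flow is parabolic at $\bom_0$.} By Lemma \ref{lem:lie} the terms $\mu\cL_Vg$ cancel. Up to the first-order terms $\nabla_Z\bom+Q(\bom)$, the right-hand side of \eqref{modified} is thus $(\mathcal B+\mathcal C)\diamond\bom$, where
\[
\mathcal B=-2\Ric(g)+\cL_Ug\in\Sigma^2,\qquad
\mathcal C=\sum_{i=1}^3\Big(\lambda\dv(a_i)\,\om_i-\mu\,\pi^2_+d(J_ia_i)\Big)-\pi^2_+dU^\flat\in\Lambda^2_+.
\]
The operator $\mathcal B$ depends only on $g$, so its symbol sends $B+C$ to $|\xi|^2B$, by Lemma \ref{lem:deturck}. Rotations leave $\pi^2_+dU^\flat$ unchanged, so the symbol of $\mathcal C$ sends $C$ to $(\lambda+\frac\mu2)|\xi|^2C$, by Lemma \ref{lem:rotation}. The symbol of \eqref{modified} on $\Sigma^2\oplus\Lambda^2_+$ is therefore
\begin{equation}\label{symbol}
\sigma_\xi=\begin{pmatrix}|\xi|^2&0\\ N_\xi&\kappa|\xi|^2\end{pmatrix}
\end{equation}
for some linear map $N_\xi$, quadratic in $\xi$. As $M$ is compact, $|N_\xi B|\le c|\xi|^2|B|$ for some constant $c>0$.

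Put $\varepsilon:=\kappa/c^2$ and use the fibre metric $|B+C|_\varepsilon^2:=|B|^2+\varepsilon|C|^2$. Since $\varepsilon c|B||C|\le\frac12|B|^2+\frac12\varepsilon\kappa|C|^2$, we obtain
\[
\langle\sigma_\xi(B+C),B+C\rangle_\varepsilon\ge|\xi|^2\big(|B|^2-\varepsilon c|B||C|+\varepsilon\kappa|C|^2\big)\ge\tfrac12\min(1,\kappa)\,|\xi|^2|B+C|^2_\varepsilon.
\]
By Theorem \ref{thm:pde}, the flow \eqref{modified} has a unique short-time solution starting at $\bom_0$.

\emph{Step 2: existence.} Suppose that two families of structures are related by $\bom(t)=\varphi_t^*\tom(t)$, where the diffeomorphisms $\varphi_t$ satisfy
\begin{equation}\label{ode}
\partial_t\varphi_t=-Z(\tom(t))\circ\varphi_t,\qquad\varphi_0=\Id.
\end{equation}
Since $\cP$ commutes with pull-back,
\begin{equation}\label{equivalence}
\partial_t\bom-\cP(\bom)=\varphi_t^*\big(\partial_t\tom-\cP(\tom)-\cL_{Z(\tom)}\tom\big).
\end{equation}
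Take for $\tom$ the solution from Step 1, and define $\varphi_t$ by the ordinary differential equation \eqref{ode}. Then $\bom=\varphi_t^*\tom$ solves \eqref{flow}.

\emph{Step 3: uniqueness.} Conversely, let $\bom(t)$ be any solution of \eqref{flow} starting at $\bom_0$, and consider the harmonic map heat flow with a drift term
\begin{equation}\label{drift}
\partial_t\varphi_t=\Delta_{g(t),h}\varphi_t-\mu\,d\varphi_t\big(V(\bom(t))\big),\qquad\varphi_0=\Id.
\end{equation}
This is an equation for sections of $M\times M\to M$ with symbol $|\xi|^2\,\Id$. By Theorem \ref{thm:pde} it has a solution, which consists of diffeomorphisms for small $t$. Set $\tom:=(\varphi_t)_*\bom$. By Lemma \ref{lem:deturck} and the identity $d\varphi_t(V(\bom))=V(\tom)\circ\varphi_t$, equation \eqref{drift} is precisely \eqref{ode}. Hence \eqref{equivalence} shows that $\tom$ solves \eqref{modified}, so for small $t$ it is the solution from Step 1. Then \eqref{ode} determines $\varphi_t$, and $\bom$ agrees for small $t$ with the solution from Step 2.

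Finally, suppose that two solutions differ somewhere, and let $t_0$ be the infimum of the times at which they do. They agree at $t_0$ by continuity, and therefore slightly beyond $t_0$, by the above argument with initial value $\bom(t_0)$. This is a contradiction.
\end{proof}

\subsection{More general \texorpdfstring{$\SU(2)$}{SU(2)}-flows}

Setting $J_0:=\Id$, consider for real constants $\mu_{ij},\lambda_{ij},\nu_{ijk}$ the flow
\begin{equation}\label{general}
\partial_t\bom=\Big(-2\Ric(g)-\cL_Yg+\sum_{i,j=1}^3\lambda_{ij}\dv(a_j)\,\om_i+\sum_{i,j,k=1}^3\nu_{ijk}\,g(da_j,\om_k)\,\om_i\Big)\diamond\bom+Q(\bom),
\end{equation}
where $Y:=\sum_{i=0}^3\sum_{j=1}^3\mu_{ij}(J_ia_j)^\sharp$. Flows of this type are discussed in \cite[\S5.4]{FS} as perturbations of \eqref{flow}.

\begin{corollary}\label{cor:general}
If every eigenvalue of the matrix $K=(\lambda_{ij}+\frac12\mu_{ij})_{1\le i,j\le3}$ has positive real part, then the conclusion of Theorem \ref{thm:main} holds for \eqref{general}. There is no restriction on $\mu_{0j}$ or $\nu_{ijk}$.
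\end{corollary}
\begin{proof}
Replace $\mu V$ by $Y$ in the preceding proof. On rotations, $da_j$ has symbol $f_j\,\xi\wedge\xi=0$. Together with Lemma \ref{lem:rotation}, this shows that the lower right block of \eqref{symbol} becomes $|\xi|^2K$, acting on $f=(f_1,f_2,f_3)$. Lyapunov's inner product $(f,f'):=\int_0^\infty e^{-sK}f\cdot e^{-sK}f'\,ds$ satisfies $(Kf,f)=\frac12f\cdot f\ge\kappa\,(f,f)$ for some $\kappa>0$. Using it to measure $C$, the rest of the proof is unchanged.
\end{proof}

\section{Discussion of results}

\subsection{Comparison with earlier proofs}

The proof in \cite{FS} uses the decomposition of $\nabla a_i$ into irreducible $\SU(2)$-components and the symbols of these components. From them it computes $N_\xi$, and then optimises an estimate for it in the standard fibre metric. The endpoints $9\pm4\sqrt5$ come from that estimate. For the harmonic Ricci flow, \cite{FFLMS} shows that $N_\xi=0$, by cancelling the contribution of the divergence of the torsion against that of DeTurck's vector field. Step 1 needs neither the value of $N_\xi$ nor any identity between torsion and curvature. In Step 3, the drift term replaces the two successive changes of gauge of \cite{FS} by one.

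\subsection{The range of parameters}

By \eqref{symbol}, the eigenvalues of $\sigma_\xi$ are $|\xi|^2$ and $\kappa|\xi|^2$. If $\kappa\le0$, then \eqref{modified} is not parabolic for any fibre metric.

For $\kappa<0$ the original flow can itself be ill-posed. Take $\mu=0$, $Q=0$ and $\lambda<0$, and rotate the pair $(\om_2,\om_3)$ of the flat triple on $\R^4/2\pi\mathbb Z^4$ through an angle $\theta(x,t)$. Then $a_1=d\theta$ and $a_2=a_3=0$, so \eqref{flow} becomes the backward heat equation $\partial_t\theta=\lambda\dv(d\theta)$. The solutions $\theta_n=e^{-n-\lambda n^2t}\sin(nx_1)$ tend to zero in $C^\infty$ at $t=0$, while their torsion is unbounded in $n$ at every $t>0$. We make no claim about existence in the borderline case $\kappa=0$.

\appendix
\section{Second-order invariants}\label{app}

The classification \cite[Theorem 4.2]{FS} states that $22$ independent tensors generate the second-order invariants of an $\SU(2)$-structure. It is obtained there by a representation-theoretic count following Bryant \cite{Bry}. We derive it from the classical description of jets in normal coordinates. Recall that $\Sigma^2=\langle g\rangle\oplus\bigoplus_j\Sigma^2_{0,j}$, where $\Sigma^2_{0,j}\cong\Lambda^2_-$ consists of the traceless $J_j$-invariant symmetric tensors. Let $S^2_{0,j}$ be the projection of $2$-tensors onto $\Sigma^2_{0,j}$, and $W^-$ the anti-self-dual Weyl curvature.

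\begin{proposition}
Fix a frame adapted to $\bom$ at a point $p$. Up to diffeomorphism, the $2$-jet of $\bom$ at $p$ is determined by the values at $p$ of the $a_i$ and of the $22$ tensors
\[
\dv a_i,\qquad g(da_i,\om_j)\ \ (i\le j),\qquad\pi^2_-(da_i),\qquad S^2_{0,j}(\nabla a_i),\qquad W^-.
\]
All these values can be prescribed independently.
\end{proposition}
\begin{proof}
In the normal coordinates given by the frame, the $2$-jet of $g$ is equivalent to $\Rm(p)$, which may be any algebraic curvature tensor. Let $\bar\bom$ be the radial parallel transport of $\bom(p)$. Its $2$-jet is determined by $\Rm(p)$, and its torsion vanishes at $p$. Near $p$ we can write $\bom=\exp\big(\sum_if_i\bar\om_i\diamond\big)\bar\bom$ for unique small functions $f_i$ with $f_i(p)=0$, whose derivatives are arbitrary. By \eqref{torsion}, at $p$ we have $a_i=df_i$, and $\nabla a_i=\nabla^2f_i$ modulo terms determined by $\Rm$ and the $df_l$. So the $2$-jet is freely parametrised by $\Rm$, the $a_i$, and the symmetric parts of the $\nabla a_i$. The last of these amount to $\dv a_i$ and $S^2_{0,j}(\nabla a_i)$.

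An algebraic curvature tensor is a symmetric endomorphism of $\Lambda^2_+\oplus\Lambda^2_-$ whose two diagonal blocks have equal trace \cite{SiT}. It is thus freely parametrised by $g(\Rm(\om_i),\om_j)$ for $i\le j$, by $\pi^2_-\Rm(\om_i)$, and by $W^-$. Computing the curvature of $\Lambda^2_+$ from \eqref{torsion} shows that $\Rm(\om_i)$ is a fixed non-zero multiple of $da_i+a_j\wedge a_k$, for $(i,j,k)\sim(1,2,3)$. Once the $a_i(p)$ are given, we may therefore replace $\Rm(\om_i)$ by $da_i$ in this list.
\end{proof}

\end{document}
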